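# Connection between slope arithmetic and specific heat log-periodicity in Sturmian chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-similar model spectra have specific heats that oscillate log-periodically at low temperature. We determine when this holds for the quasiperiodic Hamiltonians that such models imitate. For the Sturmian tight-binding chain, with any nonzero coupling and any irrational slope, we prove that the specific heat has no limit as $T\to0$. It is asymptotically log-periodic if and only if the slope is a quadratic irrational, and in that case we obtain the period and the mean value. For typical slopes the logarithmic mean vanishes as $1/\ln\ln(1/T)$, with an explicit coefficient.

## I. INTRODUCTION

Quasiperiodic chains commonly have Cantor spectra [1], whose thermodynamics has often been studied through models with prescribed levels. Tsallis *et al.* [2] found a log-periodic specific heat for the triadic Cantor set. Vallejos, Mendes, da Silva and Tsallis [3] extended this to multiscale sets, relating the period and the mean value to the scale factor at the bottom of the spectrum. Later work treated quantum statistics [4], as well as random and numerically computed spectra [5].

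For the Fibonacci chain, edge exponents and log-periodic amplitudes were derived by linearizing the trace map about a cycle [6,7]. It has since been proved that the trace map is hyperbolic for quadratic slopes [8], that all allowed Sturmian gaps are open [9], and that there is an invariant cone field common to all slopes [10]. These results lead one to expect log-periodicity for quadratic slopes. To our knowledge, it has not been settled whether the phenomenon is confined to those slopes, or what replaces it for the others.

In this paper we answer both questions at every coupling. We call the specific heat *asymptotically log-periodic* if $C(T)-c(\ln T)\to0$ as $T\to0$ for some continuous periodic function $c$. We prove the following.

1. $C(T)$ is asymptotically log-periodic if and only if the slope is a quadratic irrational. Its mean value $d$ then satisfies $0<d<1/2$.
2. For no irrational slope does $C(T)$ have a limit as $T\to0$. In particular, $c$ is never constant.
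3. For every irrational slope, the continued fraction determines the temperature scales and the entropy released between them, as in Eqs. (22) and (31). For almost every slope the logarithmic mean of $C$ tends to zero, and in measure it obeys Eq. (32).

The method is to represent the ground state by a circle map with a break. Section II develops this representation and finds the energy scales. Section III treats quadratic slopes, Section IV treats general ones, and Section V concludes.

## II. STURMIAN MODEL

Consider the Hamiltonian

$$(H\psi)_n=-\psi_{n+1}-\psi_{n-1}+\lambda v_n\psi_n,\qquad v_n=\lceil n\alpha\rceil-\lceil (n-1)\alpha\rceil ,\tag{1}$$

with irrational slope $\alpha=[0;a_1,a_2,\dots]$. The phase of the potential does not affect the density of states. Exchanging the two letters replaces $(\lambda,\alpha)$ by $(-\lambda,1-\alpha)$, up to an energy shift. We therefore take $\lambda>0$, and define $\gamma>1$ by $\gamma-\gamma^{-1}=\lambda$.

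Let $N(\epsilon)$ be the number of states per site with energy at most $\epsilon$ above the bottom of the spectrum. It is continuous, and $N(0)=0$. As in [3] we use Boltzmann statistics with $k_B=1$:

$$Z=\int_0^\infty N(Ts)\,e^{-s}ds,\qquad U=T^2\partial_T\ln Z,\qquad S=\ln Z+\frac UT,\qquad C=\frac{dU}{dT}=T\frac{dS}{dT}.\tag{2}$$

The convergents of $\alpha$ are $p_k/q_k$. We put $\eta_k=|q_k\alpha-p_k|$, so that $1/2<q_{k+1}\eta_k<1$. The letter $K$ denotes a large constant that may change from line to line, and $a\asymp b$ means $1/K\le a/b\le K$. In this section $K$ depends only on $\lambda$. The first few values of $k$ are discarded throughout.

### A. Ground state

The interval $[\gamma^{-1},\gamma)$ and its image under $z\mapsto-1/z$ both have length $\lambda$. Hence

$$F(z)=-E-1/z\quad(\gamma^{-1}\le z<\gamma),\qquad F(z+\lambda)=F(z)+\lambda\tag{3}$$

defines a homeomorphism $f$ of the circle $\mathbb R/\lambda\mathbb Z$. It is analytic except at $z_0=\gamma^{-1}$, where its derivative jumps by a factor $\gamma^4$.

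The rotation number passes continuously from $0$ at $E=-\gamma-\gamma^{-1}$ to $-1$ at $E=-2/\gamma$. Choose $E=E_0$ so that it equals $-\alpha$. Then $F^q(z_0)+\lambda p-z_0$ has the sign of $p-q\alpha$. The orbit of $z_0$, represented in $[\gamma^{-1},\gamma)$, is thus $z_n=F^n(z_0)+\lambda\lceil n\alpha\rceil$, and it obeys $z_n=\lambda v_n-E_0-1/z_{n-1}$. It follows that $\psi_0=1$, $\psi_{n+1}=z_n\psi_n$ defines a positive solution of $H\psi=E_0\psi$, with $Df^i(z_n)=(\psi_n/\psi_{n+i})^2$.

We use Denjoy theory in the following form [11]. A piecewise analytic circle homeomorphism with positive one-sided derivatives and irrational rotation number is conjugate to the rotation. The total variation of $\ln Df$ bounds $|\ln Df^{q_k}|$. It also bounds the distortion of $f^i$ on any arc whose first $i$ images have disjoint interiors. Therefore

$$\psi_{n+q_k}\asymp\psi_n ,\tag{4}$$

$$\frac{\psi_{n+i}}{\psi_n}\asymp\frac{\psi_{n'+i}}{\psi_{n'}}\quad\text{if }0\le i\le q_k\text{ and }\operatorname{dist}\big((n-n')\alpha,\mathbb Z\big)\le\eta_{k-1}.\tag{5}$$

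For a window $I$ of consecutive sites, let $W(I)=\sum_I\psi_n^2\sum_I\psi_n^{-2}$. Define

$$\epsilon_k=\frac1{W([0,q_k))},\qquad \rho_k=\sum_{0\le n<q_k}\psi_n^{-2},\qquad \delta_k=|F^{q_k}(z_0)+\lambda p_k-z_0| .\tag{6}$$

Let $\mathcal A_k$ be the arc of length $\delta_{k-1}$ joining $z_0$ to $z_{q_{k-1}}$. Its first $q_k$ images have disjoint interiors and lengths $\asymp\delta_{k-1}\psi_i^{-2}$, and its first $2q_k$ images cover the circle. Hence

$$\delta_{k-1}\rho_k\asymp1,\qquad W(I)\asymp1/\epsilon_k\quad\text{whenever } q_k\le|I|\le6q_k .\tag{7}$$

For the second relation, use (4) to shorten $I$ and to shift it by fewer than $2q_k$ sites, so that it starts at an $n$ with $z_n\in\mathcal A_k$. Then apply (5). The Cauchy–Schwarz inequality, and the subdivision of $[0,q_k)$ into windows of length $q_j$, give respectively

$$\epsilon_k\le q_k^{-2},\qquad \epsilon_j/\epsilon_k\ge q_k/(Kq_j)\quad(j\le k).\tag{8}$$

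For finitely supported $g$ we have

$$\langle g\psi,(H-E_0)g\psi\rangle=\sum_n\psi_n\psi_{n+1}|g_{n+1}-g_n|^2,$$

so $H\ge E_0$. Divide the chain into windows of length $3q_k$. On each window take $g=1$ in the middle third, and let $g$ fall to zero at both ends with increments proportional to $1/(\psi_n\psi_{n+1})$. These trial functions are mutually uncoupled. By (4) and (7), their energies are at most $E_0+K\epsilon_k$. In particular, $E_0$ is the bottom of the spectrum.

In the other direction, drop the bonds joining windows of length $6q_k$. If $\sum_I\psi_n^2g_n=0$, then Cauchy–Schwarz bounds $\sum_I\psi_n^2|g_n|^2$ by $KW(I)$ times the energy inside $I$. So each window has at most one state below $\epsilon_k/K$. Altogether,

$$N(\epsilon_k/K)\le\frac1{6q_k},\qquad N(K\epsilon_k)\ge\frac1{3q_k}.\tag{9}$$

### B. Renormalization

The vector $(\psi_{n+1}-\lambda v_n\psi_n,\psi_n)$ of a solution at energy $E$ is propagated across $v_n=0$ and $v_n=1$ by

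$$A=\begin{pmatrix}-E&-1\\1&0\end{pmatrix},\qquad B=A\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}.\tag{10}$$

With $u=(\gamma^{-1},1)$ and $u'=(-\gamma,1)$, direct multiplication gives, for every $E$,

$$ABu=\gamma^2BAu,\qquad ABu'=\gamma^{-2}BAu' .\tag{11}$$

The moves $\mathsf L:(A,B)\mapsto(A,AB)$ and $\mathsf R:(A,B)\mapsto(BA,B)$ preserve the commutator $A^{-1}B^{-1}AB$, and hence (11). Apply successively $\mathsf L^{a_1-1},\mathsf R^{a_2},\mathsf L^{a_3},\dots$. After the $k$th group, the pair consists of matrices $M_{k-1}$ and $M_k$, with the even index in first position. They satisfy $M_{k+1}=M_k^{a_{k+1}}M_{k-1}$. Write $t_k=\operatorname{tr}M_k$.

We need three standard facts about Sturmian words [1,12].

* At each stage, $A$ propagates across a prefix of $v_0v_1v_2\cdots=01v_2\cdots$, and $B$ across a prefix of $10v_2\cdots$. If the prefix has $q$ letters and $p$ ones, then $p/q<\alpha$ for $A$ and $p/q>\alpha$ for $B$. For $M_k$ the fraction is $p_k/q_k$.
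* The chain is a concatenation of the words of $M_k$ and $M_{k-1}$, which occur $\eta_{k-1}$ and $\eta_k$ times per site respectively.
* One has $v_{n+q_k}=v_n$ for $2\le n<q_{k+1}$. The period is the mirror image of the word of $M_k$, so it has the same trace.

By the first fact and (11), either matrix $M$ of any pair satisfies, at $E_0$,

$$Mu=\kappa\,\psi_q\,\big(F^q(z_0)+\lambda p,\;1\big),\tag{12}$$

with $\kappa=1$ for $A$ and $\kappa=\gamma^2$ for $B$. Let $[\cdot,\cdot]$ denote the determinant of two vectors, and set

$$x=\frac{[u,Au]}{[Bu,Au]},\qquad y=\frac{[Bu,u]}{[Bu,Au]}.\tag{13}$$

By (12), both are positive at $E_0$ at every stage. Initially $x=(E+\gamma+\gamma^{-1})/(\gamma\lambda)$ and $y=-(\gamma E+2)/\lambda$.

The Plücker identity for $ABu,u,Bu,Au$, together with (11), gives

$$[ABu,u]\,[Bu,Au]=[Bu,u]^2-\gamma^2[u,Au]^2.$$

The two moves therefore read

$$\mathsf L:\ x'=\frac xy,\quad y'=y(1-\gamma^2x'^2);\qquad \mathsf R:\ y'=\frac yx,\quad x'=x(1-\gamma^{-2}y'^2).\tag{14}$$

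From $[V,V']\operatorname{tr}M=[MV,V']+[V,MV']$ we also obtain

$$\operatorname{tr}A-2=\frac{(1-y)^2-\gamma^2x^2}{y},\qquad \operatorname{tr}B-2=\frac{(1-x)^2-\gamma^{-2}y^2}{x}.\tag{15}$$

At $E_0$, the quantity $\sigma=\gamma x+y$ starts in $(1,\gamma)$, because initially $\gamma x+y/\gamma=1$. It is mapped to $\gamma x'+(1-\gamma x')\sigma$ by $\mathsf L$, and to $y'+(1-y'/\gamma)\sigma$ by $\mathsf R$. These are convex combinations of $\sigma$ with $1$ and with $\gamma$, so $1<\sigma<\gamma$ at every stage. By (15), this gives $\operatorname{tr}B>2$. It also gives $\operatorname{tr}A<2$ whenever the next move is $\mathsf R$, since then $y<\gamma x$.

By the third fact, the numbers $\phi_j=\psi_{1+jq_k}$ satisfy

$$\phi_{j+1}+\phi_{j-1}=t_k(E_0)\,\phi_j,\qquad 1\le j\le a_{k+1}.\tag{16}$$

So $0<t_k(E_0)\le K$ by (4), and we conclude that

$$0<t_k(E_0)<2\quad(k\text{ even}),\qquad 2<t_k(E_0)\le K\quad(k\text{ odd}).\tag{17}$$

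Next we show that, in the basis $(u,u'/\rho_k)$ and for all complex $\zeta$,

$$\|M_j(E_0+\epsilon_k\zeta)\|\le Ke^{K|\zeta|},\qquad j=k-1,\,k.\tag{18}$$

We may use instead the uniformly equivalent basis $(u,e/\rho_k)$, where $e=(1,0)$. The solution starting from $e$ is $\chi_n=\psi_n\sum_{0\le i<n}(\psi_i\psi_{i+1})^{-1}$, and $\chi_n\le K\rho_k\psi_n$ for $n\le q_k$. For words beginning with $10$, replace $\psi_n$ by $\gamma^2\psi_n$ for $n\ge1$.

At $\zeta=0$ the first row of $M_j$ is $(\kappa\psi_{q_j},\chi_{q_j}/\rho_k)$, and the lower left entry is $\pm\kappa\psi_{q_j}\delta_j\rho_k$. These are bounded by (4) and (7), and the remaining entry is bounded by (17). Variation of constants gives

$$M_j(E_0+\epsilon)=M_j(E_0)\prod_{n=q_j}^{1}(1-\epsilon Q_n),$$

where the entries of $Q_n$ are, up to sign, $\psi_n\chi_n$, $\rho_k\psi_n^2$ and $\chi_n^2/\rho_k$. Since $\sum_n\|Q_n\|\le K/\epsilon_k$, Eq. (18) follows.

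To count states, parametrize directions as $(\cot\pi\xi,1)$. Lift the matrices (10) to maps of $\xi\in\mathbb R$ that depend continuously on $E$ and have fixed points for very negative $E$. These maps are nondecreasing in $E$. By oscillation theory, $N$ is the mean advance of $\xi$ per site [13].

Let $\tau_k(E)\ge0$ be the translation number of the lift $\tilde M_k$. It is continuous and nondecreasing, and $2\cos\pi\tau_k$ equals $t_k$ truncated to $[-2,2]$. The advance under any lifted matrix differs from its translation number by less than one. Apply this to each word of $M_{k-1}$ and to each run of words of $M_k$. The second fact then gives, at $E=E_0+\epsilon$,

$$|N(\epsilon)-\eta_{k-1}\tau_k-\eta_k\tau_{k-1}|\le2\eta_k .\tag{19}$$

Since $N(0)=0$, the same holds for the increments $\Delta\tau=\tau(E_0+\epsilon)-\tau(E_0)$, with $4\eta_k$ on the right.

### C. Energy scales

Put $a=a_{k+1}$ and $E=E_0$. Since $a\eta_k<\eta_{k-1}$, Eqs. (5) and (7) give

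$$\frac{\epsilon_k}{\epsilon_{k+1}}\asymp\sum_{j=0}^a\phi_j^2\;\sum_{j=0}^a\phi_j^{-2}.\tag{20}$$

Moreover $\phi_{j+1}\asymp\phi_j$ and $\phi_a\asymp\phi_0$ by (4), because $aq_k=q_{k+1}-q_{k-1}$. The right side of (20) is $\asymp1$ for bounded $a$, so let $a$ be large.

Write $M_k^a=RM_k+R'$ with scalars $R,R'$. The commutator of $M_k^a$ and $M_{k-1}$ has trace $2+R^2\lambda^2$, and $(\operatorname{tr}M_k^a)^2-4=R^2(t_k^2-4)$. Fricke's trace identity for this pair becomes

$$R^2(\lambda^2+4-t_k^2)=t_{k-1}^2+t_{k+1}^2-t_{k-1}t_{k+1}\operatorname{tr}M_k^a .\tag{21}$$

For odd $k$ we have $t_k=2\cosh\ell$ and $R=\sinh a\ell/\sinh\ell$. Then (17) and (21) give

$$|\lambda^2-4\sinh^2\ell|\le K\ell^2\,\frac{\cosh a\ell}{\sinh^2a\ell}\le \frac K{a^2},$$

that is, $\ell=\ln\gamma+O(a^{-2})$. Solving (16) with the end values $\phi_0\asymp\phi_a$ gives $\phi_j\asymp\phi_0\gamma^{-\min(j,a-j)}$.

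For even $k$ we have $t_k=2\cos\theta$ with $0<\theta<\pi/2$, and $R=\sin a\theta/\sin\theta$. Positivity requires $\phi_j\propto\sin(j\theta+\theta_0)$ with $0<\theta_0<a\theta+\theta_0<\pi$. By (21), $R\le K$. For large $a$ this forces $\pi-a\theta\le K\theta$, and hence $\theta\asymp1/a$. The relations $\phi_1\asymp\phi_0\asymp\phi_a$ then give $\theta_0\asymp\pi-a\theta-\theta_0\asymp\theta$. Thus $\phi_j\asymp\phi_0[1+\min(j,a-j)]$.

Inserting these profiles in (20) and shifting the index, we find

$$\boxed{\ \frac{\epsilon_{k-1}}{\epsilon_k}\asymp\begin{cases}a_k^3,&k\text{ odd},\\[2pt] \gamma^{a_k},&k\text{ even}.\end{cases}}\tag{22}$$

The first case describes long wells separated by thin barriers. The second describes tunnelling between distant wells. Factors of both kinds also appear in the band-length estimates known at large coupling [14].

We record one consequence. The oscillation of $\cos\pi\tau$ over an interval of length $h$ is at least $\min(h,1)^2$. By (18) and Cauchy's estimate, both increments in (19) are therefore at most $K\sqrt{\epsilon/\epsilon_k}$ when $\epsilon\le\epsilon_k/K$. For large $a=a_{k+1}$ this gives $N(\epsilon_k/a^2)\le K/q_{k+1}$, while $\epsilon_k/a^2\ge a\epsilon_{k+1}/K$ by (22). Using (9) for bounded $a$, we have in all cases

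$$N(a_k\epsilon_k/K)\le K/q_k .\tag{23}$$

## III. QUADRATIC SLOPES

Suppose that $\alpha$ is quadratic, so that $a_{k+h}=a_k$ for $k>k_0$, with $h$ even. Constants may now depend on $\alpha$. Put $k(m)=k_0+mh$. There is a number $\mu>1$ such that $\eta_{k+h}=\eta_k/\mu$ for $k\ge k_0$.

In the variables $X=\ln x$ and $Y=-\ln y$, the moves (14) become

$$\begin{aligned}\mathsf L:&\quad X'=X+Y,&Y'&=Y-\ln(1-\gamma^2e^{2X'}),\\ \mathsf R:&\quad Y'=X+Y,&X'&=X+\ln(1-\gamma^{-2}e^{-2Y'}).\end{aligned}\tag{24}$$

Each move consists of two shears along increasing functions. Let $\Phi$ be the composition of the moves over one period. Let $\mathbf r_m(\epsilon)$ be the point $(X,Y)$ after group $k(m)$ at energy $E_0+\epsilon$, so that $\mathbf r_{m+1}=\Phi(\mathbf r_m)$.

We first show that $\mathbf r_m(0)$ converges. This is an instance of the convergence of renormalization for circle maps with a break [15], but (24) allows a short direct proof.

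For bounded partial quotients, $\rho_{k+1}\asymp\rho_k$. By (7) and (12), the three determinants in (13) are then $\asymp1/\rho_k$ after group $k$, so $x,y\asymp1$ there. The same is true at the intermediate stages. Indeed, $\sigma<\gamma$ gives upper bounds, and lower bounds propagate backwards through (14).

By the mean value theorem, the differences $\mathbf w_m=\mathbf r_{m+1}(0)-\mathbf r_m(0)$ satisfy $\mathbf w_{m+1}=J_m\mathbf w_m$, where $J_m$ has determinant one and all entries at least one. Such a matrix at least doubles the $\ell^1$ norm of a vector whose components have nonnegative product, and it preserves that property. Since $\mathbf w_m$ is bounded, it either vanishes or has components of opposite signs for every $m$. On the latter vectors $J_m^{-1}$ at least doubles the norm, so $|\mathbf w_{m+1}|\le|\mathbf w_m|/2$.

Thus $\mathbf r_m(0)=\mathbf r_*+O(2^{-m})$, where $\mathbf r_*$ is a fixed point near which $\Phi$ is analytic. The same argument shows that the fixed point is unique. Let $\Lambda>1$ be the larger eigenvalue of the positive unimodular matrix $J=D\Phi(\mathbf r_*)$.

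Now consider the Taylor coefficients $\mathbf c_m^{(n)}$ of $\mathbf r_m(\Lambda^{-m}\zeta)$. They obey

$$\mathbf c_{m+1}^{(n)}=\Lambda^{-n}\big[(J+O(2^{-m}))\,\mathbf c_m^{(n)}+\text{terms in lower coefficients}\big].$$

For $n=1$ there are no lower terms. The vector $\mathbf c_0^{(1)}$ is positive, because $X$ and $Y$ initially increase with $E$ and the shears preserve this. The errors are summable and $(J/\Lambda)^m$ tends to a positive matrix, so $\mathbf c_m^{(1)}$ tends to a positive vector. For $n\ge2$ the limiting linear part has spectral radius $\Lambda^{1-n}<1$, and convergence follows by induction on $n$. By (14) and (15), the Taylor coefficients of $t_{k(m)+j}(E_0+\Lambda^{-m}\zeta)$ also converge, for each fixed $j\ge0$.

We claim that

$$\epsilon_{k(m)}\asymp\Lambda^{-m}.\tag{25}$$

In the basis used in (18), the determinants in (13) are $\asymp1$ and have derivatives $O(1/\epsilon_k)$. Hence $\Lambda^m\asymp|\mathbf r_m'(0)|\le K/\epsilon_{k(m)}$. Conversely, suppose that $\Lambda^m\epsilon_{k(m)}\to0$ along a subsequence. The functions $t_{k(m)+j}(E_0+\epsilon_{k(m)}\zeta)$ are locally bounded by (18) and (22), so they would tend to constants. Equation (19) at level $k(m)+j$ would give

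$$q_{k(m)}N(K\epsilon_{k(m)})\le4q_{k(m)}\eta_{k(m)+j}+o(1).$$

For large $j$ this contradicts (9), which proves (25).

By (18), (25) and Montel's theorem, $t_{k(m)+j}(E_0+\Lambda^{-m}\zeta)$ converges locally uniformly. So does the corresponding increment $\Delta\tau$. Indeed, these increments are equicontinuous and monotone, so any limit is the total variation on $[0,\zeta]$ of $\pi^{-1}\arccos$ of the truncated limiting half-trace.

By (19), $\mu^mN(\Lambda^{-m}\zeta)$ therefore lies within $4\eta_{k_0+j}$ of a locally uniformly convergent sequence. As $j$ is arbitrary, it converges locally uniformly itself. The limit is continuous, is multiplied by $\mu$ when $\zeta$ is multiplied by $\Lambda$, and is positive for $\zeta>0$ by (9). In other words,

$$N(\epsilon)=\epsilon^d\,[P(\ln\epsilon)+o(1)],\qquad d=\frac{\ln\mu}{\ln\Lambda},\tag{26}$$

where $P$ is positive and continuous, with period $\ln\Lambda$.

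Each derivative $(T\partial_T)^nZ$ is an integral of $N(Ts)$ against a polynomial times $e^{-s}$. Dominated convergence then gives

$$\boxed{\,C(T)=d+\big[(\ln G)'+(\ln G)''\big](\ln T)+o(1)\,},\qquad G(w)=\int_0^\infty s^dP(w+\ln s)\,e^{-s}ds .\tag{27}$$

Thus $C$ is asymptotically log-periodic, with period $\ln\Lambda$ and mean value $d$. The number $1/\Lambda$ plays the role of the scale factor $r_1$ of [3]. Section IV shows that the oscillating term, and hence the nonconstant part of $P$, never vanishes identically.

Equations (8) and (25) give $d\le1/2$, with equality only if $\epsilon_{k(m)}\asymp q_{k(m)}^{-2}$. To exclude equality, spread mass $1/q_k$ uniformly over each arc $f^i\mathcal A_k$, $0\le i<q_k$. These densities converge weakly to the invariant measure of $f$, and their squared $L^2$ norms are $\asymp1/(q_k^2\epsilon_k)$. If $d=1/2$, the invariant measure would have an $L^2$ density. But Dzhalilov and Khanin [16] proved that this measure is singular for any circle homeomorphism with irrational rotation number that is $C^{2+\varepsilon}$ apart from a single break. Hence $d<1/2$.

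For the Fibonacci chain, $\Phi=\mathsf R\circ\mathsf L$ and $\mu=(3+\sqrt5)/2$. The fixed point satisfies $x'=1-\gamma^2x'^2$ and $y=1-\gamma^{-2}y^2$, where $x'=x/y$. The two nonlinear shears there have slopes $\sqrt{1+4\gamma^{\pm2}}-1$, so

$$\Lambda+\Lambda^{-1}=2+\sqrt{(1+4\gamma^2)(1+4\gamma^{-2})}=2+\sqrt{25+4\lambda^2}.\tag{28}$$

This agrees with the known multiplier of the trace-map two-cycle [6].

Equation (26) also covers ideal quantum gases whose chemical potential is held at $E_0$. Their energy per site is $\int\epsilon\,dN/(e^{\epsilon/T}\mp1)$, and its temperature derivative is $T^d[c_\mp(\ln T)+o(1)]$. For bosons, the $n$th Fourier coefficient of $c_-$ is that of $P$ times $s(s+1)\Gamma(s+1)\zeta_{\rm R}(s+1)$. Here $s=d+2\pi in/\ln\Lambda$ and $\zeta_{\rm R}$ is the Riemann zeta function. For fermions there is a further factor $1-2^{-s}$. None of these factors vanishes when $d>0$, so the oscillations persist for both statistics.

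## IV. EXTENSION TO GENERAL SLOPES

### A. Gaps near the edge

To prove the converse, we recover the slope from the plateaus of $N$. That the plateaus exist is known [9], but we need a uniform bound on their widths. We show that, if the partial quotients are bounded, then for all large $k$

$$N=\eta_k\ \text{ on an interval of length at least }\epsilon_k/K\text{ contained in }[\epsilon_k/K,\,K\epsilon_k].\tag{29}$$

Fix $k$. Define lifts $\hat M_{k-1}=\tilde M_{k-1}-1$, $\hat M_k=\tilde M_k$, and $\hat M_{j+1}=\hat M_j^{a_{j+1}}\hat M_{j-1}$ for $j\ge k$. Let $\xi$ represent the direction of $u$, and put $s_j=\hat M_j\xi-\xi$. The word of $M_{k-1}$ occurs $\eta_k$ times per site, so $s_j/q_j\to N-\eta_k$.

By (11), $u$ is not a common eigenvector of $M_{j-1}$ and $M_j$. So $s_{j-1}$ and $s_j$ never vanish together. If both are nonnegative, monotonicity makes all later terms strictly positive, and similarly for the opposite sign.

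The energies at which $s_j$ is eventually positive therefore form an open set, which contains all energies with $N>\eta_k$. Those at which it is eventually negative form a disjoint open set, which contains all energies with $N<\eta_k$. By connectedness, some energy $E_0+\epsilon^+$ lies in neither set. There $N=\eta_k$, and $s_{j-1}s_j<0$ for all $j\ge k$.

Repeating the argument with $u'$ gives an energy $E_0+\epsilon^-$. Then $N=\eta_k$ between $\epsilon^+$ and $\epsilon^-$, and $\epsilon^\pm\asymp\epsilon_k$ by (9) and (22).

Suppose that $|\epsilon^+-\epsilon^-|/\epsilon_k\to0$ along a sequence of $k$. In the basis $(u,u'/\rho_k)$, the matrices $M_{k-1},M_k$ at these two energies are bounded and differ by $o(1)$, by (18). Their translation numbers lie in $[0,3]$, by (19). Pass to a subsequence along which the lifted pairs converge and each $a_{k+j}$ stabilizes.

The limit is a single pair whose commutator is diagonal, with eigenvalues $\gamma^{\pm2}$. For both coordinate axes we have $s_{j-1}s_j\le0$ for all $j$. The inequalities are strict, since a zero would be followed by two terms of the same sign.

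Take either axis, represented by $\xi$. The two lifts move $\xi$ in opposite directions. They also commute at $\xi$: by (11) the discrepancy is an integer, and it vanishes by continuity from $\lambda=0$. They therefore define a piecewise analytic circle homeomorphism on the interval between the two images of $\xi$, with its ends identified. On each side of $\xi$, one applies the lift that moves $\xi$ toward the other side.

The alternation of signs says that the successive first-return maps are the pairs $(\hat M_{j-1},\hat M_j)$. Hence the rotation number is irrational, and the points $\hat M_j\xi$ are the closest returns of $\xi$. Denjoy theory gives $\hat M_j\xi\to\xi$ and $D\hat M_j(\xi)\asymp1$.

The projective derivative of a unimodular matrix $M$ at a unit vector $V$ is $\|MV\|^{-2}$. Applying the last conclusion to both axes, we see that the limiting matrices $M_j$ are bounded and that their off-diagonal entries tend to zero. The commutator of consecutive ones then tends to the identity. This is impossible, since its eigenvalues are $\gamma^{\pm2}$, and (29) is proved.

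### B. Log-periodicity forces a quadratic slope

Let $\alpha$ be any irrational. Assume that $C(T)-c(\ln T)\to0$, where $c$ is continuous with period $\ln b>0$. Since $U(0^+)=0$,

$$T\partial_T\ln Z=\frac UT=\int_0^1C(sT)\,ds$$

is also asymptotically log-periodic. Therefore $Z(sb^{-n})/Z(b^{-n})$ tends to a positive function $Z_*(s)$, with $Z_*(bs)=\nu Z_*(s)$ for some $\nu\ge1$.

By the continuity theorem for Laplace transforms [17], $N(\zeta b^{-n})/Z(b^{-n})$ tends to a nondecreasing function $N_*(\zeta)$ at the continuity points of the latter. The Laplace–Stieltjes transform of $N_*$ at $1/s$ is $Z_*(s)$. Hence $N_*(b\zeta)=\nu N_*(\zeta)$, and $N_*>0$ for $\zeta>0$. By monotonicity, for each integer $m\ge1$,

$$\nu^{m-1}\le\liminf_{\epsilon\to0}\frac{N(b^m\epsilon)}{N(\epsilon)}\le\limsup_{\epsilon\to0}\frac{N(b^m\epsilon)}{N(\epsilon)}\le\nu^{m+1}.\tag{30}$$

By (9), $N(K\epsilon_k)\ge2N(\epsilon_k/K)$, so $\nu>1$. By (9) and (23), $N(a_k\epsilon_k/K)\le KN(K\epsilon_k)$. Since $\nu>1$, this is compatible with (30) only if the $a_k$ are bounded. We may therefore use (29).

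Let $\beta$ be a limit point of the sequence $\eta_k/\eta_{k-1}=[0;a_{k+1},a_{k+2},\dots]$. For each $k$ choose $n$ with $1\le b^n\epsilon_k<b$, and multiply by $b^n$ the intervals (29) of indices $k$ and $k-1$. Along a subsequence they converge to intervals in $[1/K,K]$ of length at least $1/K$. The function $N_*$ is constant inside each of them, and the ratio of the two constants is $\beta$.

A monotone function has only finitely many plateaus of length at least $1/K$ in $[1/K,K]$. So there are only finitely many limit points $\beta$.

Choose $n$ so that distinct limit points differ within their first $n$ partial quotients. For large $k$, the block $a_{k+1},\dots,a_{k+n+1}$ begins the expansion of a limit point. Its first $n$ terms therefore determine the last. The sequence $a_k$ is eventually periodic, and so **$\alpha$ is a quadratic irrational**.

If $c$ were constant, we would have $Z_*(s)=s^c$, with $c>0$ because $\nu>1$. Then $N_*(\zeta)\propto\zeta^c$ would have no plateau, contrary to what we have just found. Hence **$C(T)$ has no finite limit for any irrational slope**. An infinite limit is excluded by (8) and Eq. (31) below.

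### C. Mean value

For any irrational slope, we first show that $q_kN(\epsilon)\le K\epsilon/\epsilon_k$ when $\epsilon\ge\epsilon_k$. Here $K$ may depend on $\alpha$ through the discarded indices.

Let $j\le k$ be the largest index for which $\epsilon$ is at most the argument of $N$ in (23). If there is none, take the last discarded index. In either case $N(\epsilon)\le K/q_j$, which suffices if $j=k$. If $j<k$, then (8) gives

$$\epsilon>\frac{a_{j+1}\epsilon_{j+1}}K\ge\frac{\epsilon_kq_k}{Kq_j},$$

and the bound follows again.

Inserting this bound and (9) in (2) shows that $Z\asymp1/q_k$ and $U/T=O(1)$ at $T=\epsilon_k$. Therefore

$$\int_{\epsilon_k}^1C(T)\,\frac{dT}T=\ln q_k+O(1),\qquad \ln\frac1{\epsilon_k}=\Sigma_k\ln\gamma+O(\ln q_k),\tag{31}$$

where $\Sigma_k$ is the sum of the $a_j$ with even $j\le k$. The second relation follows from (22). Define the logarithmic mean

$$\langle C\rangle_T=\frac1{\ln(1/T)}\int_T^1C(T')\,\frac{dT'}{T'} .$$

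Under the Gauss measure, the $a_j$ are stationary and exponentially $\psi$-mixing, with $\operatorname{Prob}(a_j\ge n)\sim1/(n\ln2)$. Also $k^{-1}\ln q_k\to\pi^2/(12\ln2)$ almost everywhere [18]. The $a_j$ have infinite mean, so the ergodic theorem gives $\Sigma_k/k\to\infty$ almost everywhere. Since $C\ge0$, Eq. (31) implies that **$\langle C\rangle_T\to0$ for almost every slope**.

For the rate we use Khinchin's truncation argument. With probability $1-O((\ln k)^{-1/2})$, no term of $\Sigma_k$ exceeds $k\sqrt{\ln k}$. The truncated sum has mean $\sim k\ln k/(2\ln2)$ and, by mixing, variance $O(k^2\sqrt{\ln k})$. So $\Sigma_k/(k\ln k)\to1/(2\ln2)$ in measure.

Fix a small $\delta>0$. With probability tending to one, $T$ then lies between $\epsilon_{k_+}$ and $\epsilon_{k_-}$, where

$$k_\pm\sim(1\pm\delta)\,\frac{2\ln2}{\ln\gamma}\,\frac{\ln(1/T)}{\ln\ln(1/T)} .$$

Apply (31) at $k_\pm$ and let $\delta\to0$. Since $\ln\gamma=\operatorname{arcsinh}(\lambda/2)$, we obtain

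$$\boxed{\ \langle C\rangle_T\,\ln\ln\frac1T\;\longrightarrow\;\frac{\pi^2}{6\operatorname{arcsinh}(\lambda/2)}\ }\qquad(T\to0),\tag{32}$$

with convergence in Lebesgue measure with respect to $\alpha$.

## V. CONCLUSIONS

The specific heat of a Sturmian chain never settles to a constant at low temperature. The behaviour found in [3] for model spectra, a periodic oscillation about a nonzero spectral dimension, holds precisely for the countable set of quadratic slopes. For those slopes the self-similarity is derived from the Hamiltonian, and the period and mean value follow from the fixed point of the explicit map (24).

A typical chain behaves differently. Rare large partial quotients of even index produce exponentially small tunnelling scales, which dominate the logarithmic temperature axis. The mean specific heat therefore tends to zero, although $C(T)$ itself does not. A related mechanism makes the invariant measure of a typical circle map with a break zero-dimensional [19].

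Our analysis concerns independent particles at the edge of the spectrum. It proves that the oscillations are present but gives no lower bound on their amplitude. It also leaves aside the Fermi gas at finite density, which probes the interior of the spectrum.

## REFERENCES

[1] J. Bellissard, B. Iochum, E. Scoppola and D. Testard, Commun. Math. Phys. **125**, 527 (1989).

[2] C. Tsallis, L. R. da Silva, R. S. Mendes, R. O. Vallejos and A. M. Mariz, Phys. Rev. E **56**, R4922 (1997).

[3] R. O. Vallejos, R. S. Mendes, L. R. da Silva and C. Tsallis, arXiv:cond-mat/9803265.

[4] R. O. Vallejos and C. Anteneodo, arXiv:cond-mat/9803294.

[5] P. Carpena, A. V. Coronado and P. Bernaola-Galván, Phys. Rev. E **61**, 2281 (2000); P. W. Mauriz, E. L. Albuquerque and M. S. Vasconcelos, Phys. Rev. B **63**, 184203 (2001).

[6] M. Kohmoto and Y. Oono, Phys. Lett. A **102**, 145 (1984); M. Kohmoto, B. Sutherland and C. Tang, Phys. Rev. B **35**, 1020 (1987).

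[7] J. M. Luck and D. Petritis, J. Stat. Phys. **42**, 289 (1986); J. M. Luck and Th. M. Nieuwenhuizen, Europhys. Lett. **2**, 257 (1986). See also A. Jagannathan, arXiv:2012.14744, and J. M. Luck, arXiv:2403.00432.

[8] S. Cantat, Duke Math. J. **149**, 411 (2009). For the Fibonacci chain see also D. Damanik, A. Gorodetski and W. Yessen, Invent. Math. **206**, 629 (2016).

[9] R. Band, S. Beckus and R. Loewy, arXiv:2402.16703.

[10] A. Gorodetski, S. Jang and V. Kleptsyn, arXiv:2612.41141. See also S. Jang and A. Luna, arXiv:2612.34690.

[11] M. R. Herman, Publ. Math. IHÉS **49**, 5 (1979), Chap. VI.

[12] M. Lothaire, *Algebraic Combinatorics on Words* (Cambridge University Press, 2002), Chap. 2.

[13] F. Delyon and B. Souillard, Commun. Math. Phys. **89**, 415 (1983).

[14] Q.-H. Liu, Y.-H. Qu and Z.-Y. Wen, Adv. Math. **257**, 285 (2014).

[15] K. Khanin and D. Khmelev, Commun. Math. Phys. **235**, 69 (2003); K. Khanin and S. Kocić, Geom. Funct. Anal. **24**, 2002 (2014); K. Khanin and M. Yampolsky, arXiv:1312.4184.

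[16] A. A. Dzhalilov and K. M. Khanin, Funct. Anal. Appl. **32**, 153 (1998).

[17] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.1.

[18] M. Iosifescu and C. Kraaikamp, *Metrical Theory of Continued Fractions* (Kluwer, 2002).

[19] K. Khanin and S. Kocić, Ergodic Theory Dynam. Systems **39**, 1331 (2019).
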